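\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Bern}{\mathsf{Bern}}
\newcommand{\Lad}{\mathsf{LADDER}}
\newcommand{\rand}{\mathsf{rand}}
\newcommand{\init}{s_{\mathrm{init}}}
\newcommand{\eps}{\varepsilon}

\title{Finite-Memory Estimation of Coins and Dice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how well a time-invariant machine with $S$ states can estimate a distribution on $d+1$ symbols from an unlimited stream of samples. For a coin ($d=1$), Berg, Ordentlich and Shayevitz constructed a deterministic machine whose asymptotic quadratic risk is at most $600/S$. We strengthen their theorem in two directions. First, we extend it to every fixed alphabet. For $d\ge3$ the minimax risk is $\Theta((\log S/S)^{2/d})$, with or without randomization, and for $d=2$ it lies between $\Omega(\log S/S)$ and $O(\log^2S/S)$. For every $d\ge1$, our deterministic machine halts after an order-optimal expected number of samples. Second, we determine the leading constant for a coin when randomization is allowed: the minimax risk is $(1+o(1))/(6S)$. Deterministic machines attain the constant $2/5$, but their constant is bounded away from $1/6$.
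\end{abstract}

\section{Introduction}

When samples are plentiful, the accuracy of an estimator is limited by how much it can remember. Even for a single coin, this limit has been known only up to constant factors. We are not aware of a determination of its order for a die. This paper addresses both questions.

Let $X_1,X_2,\ldots$ be i.i.d.\ over $\{0,1,\ldots,d\}$. The parameter is $\theta=(\theta_1,\ldots,\theta_d)$, where $\theta_i=\Pr(X_1=i)$, and we put $\theta_0=1-\sum_{i\ge1}\theta_i$. An \emph{$S$-state machine} has an initial state $\init\in[S]$, a transition rule $f:[S]\times\{0,\ldots,d\}\to[S]$, and an estimate $\hat\theta:[S]\to\mathbb R^d$. Its state evolves as $M_0=\init$, $M_n=f(M_{n-1},X_n)$, and its risk is
\begin{equation}
R_\theta(f,\hat\theta)=\lim_{n\to\infty}\frac1n\sum_{i=1}^n\E\|\hat\theta(M_i)-\theta\|_2^2 .
\end{equation}
Projecting the estimates onto the simplex can only lower the risk. The minimax risk is
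\begin{equation}
R^{(d)}(S)=\inf_{f,\hat\theta}\ \sup_\theta R_\theta(f,\hat\theta).
\end{equation}
We write $R^{(d)}_\rand(S)$ when $f$ may use fresh randomness at every step, and we drop the superscript when $d=1$. A machine \emph{halts} when it enters an absorbing state. Logarithms are natural unless marked, and implied constants depend only on $d$.

For a coin, the randomized machine of \citet{sam} has worst-case risk $1/(4(S-1))$. \citet{lr} proved that $R_\rand(S)=\Omega(1/S)$ and $R(S)=O(\log S/S)$, and conjectured that the latter bound is tight. \citet{bos21} refuted the conjecture by a construction with risk below $600/S$. The tests inside that construction wait for runs of length of order $\sqrt S$, and so typically consume $\exp(\Omega(\sqrt S))$ samples. For a die, $d$ parallel copies of it give $R^{(d)}(S)=O(S^{-1/d})$, while counting the possible outputs gives $R^{(d)}_\rand(S)=\Omega(S^{-2/d})$.

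Our first result covers all alphabets and also controls the number of samples.

\begin{theorem}\label{thm:dice}
Fix $d\ge1$, and let
\begin{equation}
\eps_d(S)=\begin{cases}1/S,&d=1,\\ \log^2S/S,&d=2,\\ (\log S/S)^{2/d},&d\ge3.\end{cases}
\end{equation}
There is a deterministic $S$-state machine that, uniformly in $\theta$, has risk $O(\eps_d(S))$ and halts after $O(1/\eps_d(S))$ samples in expectation. Conversely, for every $d\ge2$,
\begin{equation}
R^{(d)}_\rand(S)=\Omega\big((\log S/S)^{2/d}\big).
\end{equation}
\end{theorem}

\begin{corollary}
For every $d\ge3$, both $R^{(d)}(S)$ and $R^{(d)}_\rand(S)$ are $\Theta((\log S/S)^{2/d})$.
\end{corollary}

The number of samples is optimal even among procedures with unlimited memory. Indeed, a procedure with risk $\eps$ distinguishes $\Bern(1/2)$ from $\Bern(1/2+6\sqrt\eps)$ with error at most $1/9$. By Wald's identity for the log-likelihood ratio, this takes $\Omega(1/\eps)$ samples in expectation.

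Our second result concerns the constant for a coin.

\begin{theorem}\label{thm:coin}
\begin{equation}
\lim_{S\to\infty}S\,R_\rand(S)=\frac16<\liminf_{S\to\infty}S\,R(S)\le\limsup_{S\to\infty}S\,R(S)\le\frac25 .
\end{equation}
\end{theorem}

Thus randomization does help, by an asymptotic factor that is larger than $1$ and at most $12/5$. Two questions are left open: the power of the logarithm when $d=2$, and the exact deterministic constant when $d=1$.

\subsection{Related work}

The theory of time-invariant finite-memory inference goes back to \citet{hc}; see \citet{survey} for a survey. Hellman and Cover bounded the spread of the stationary likelihood ratios of a machine in terms of its total number of states. Lemma~\ref{lem:local}, which drives the converse in Theorem~\ref{thm:dice}, is a local form of their bound that charges only for the states on a path.

We follow \citet{bos21} in building an estimator from deterministic threshold tests and, for Theorem~\ref{thm:coin}, in arranging the tests along a birth--death chain. Their test, taken from \citet{bos20}, is replaced here by a faster and smaller one.

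Recovering a number from fine scales to coarse ones is familiar from phase estimation \citep{kitaev}. \citet{wwd} use this order in streaming mean estimation. As in our machine, their stored label grows while the workspace shrinks, and the coarser decisions are made more reliable. Their machines are time-varying and have a free clock, and the risk with unlimited samples is then of order $S^{-2/d}$. Theorem~\ref{thm:dice} shows that for dice this rate is unattainable without the clock.

The use of the Markov chain tree theorem for lower bounds is due to \citet{lr}. \citet{jt} developed the connection to discrete exponential families. They also showed that counters with Gaussian-shaped stationary distributions are order-optimal for multiplicative estimation of a bias. The proof of Theorem~\ref{thm:coin} uses all of these ideas.

\section{Proof of Theorem~\ref{thm:dice}}

This section and the next give the main arguments. The lemmas stated along the way are proved in Section~\ref{sec:tech}.

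\subsection{The upper bound}

Locating one coordinate to accuracy $1/N$ takes about $N^2$ states, and storing $d$ coordinates to this accuracy takes $N^d$ states. We must avoid doing both at once. The machine therefore learns the least significant digits first and discards the leading digits, which are cheap to learn again later.

We begin with a threshold test for $\Bern(\theta)$ bits. A \emph{ladder} is a sequence of blocks of states, called rungs and numbered $1,\ldots,m$. A rung is entered at a designated state, and is left by a move up or down to an adjacent rung. Moving up from rung $m$, or down from rung $1$, exits the ladder. For $\theta\in(0,1)$, let $U_i(\theta)$ be the sum, over the first $i$ rungs, of the log-odds of moving up; thus $U_0=0$. By the gambler's ruin formula,
\begin{equation}\label{eq:ruin}
\Pr(\text{exit at the top}\mid\text{start at rung }i)=\frac{\sum_{j=0}^{i-1}e^{-U_j}}{\sum_{j=0}^{m}e^{-U_j}} .
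\end{equation}

A \emph{rung of length $r$} has $r$ states. It moves up as soon as it reads a one, and moves down if it reads $r$ zeros first. Its log-odds satisfy
\begin{equation}\label{eq:x}
x_r(\theta)=\log\big((1-\theta)^{-r}-1\big),\qquad
x_r'(\theta)=\frac{r}{(1-\theta)(1-(1-\theta)^r)}\ge r .
\end{equation}
We interleave two lengths so that the walk has no net drift at a given threshold $c$.

\begin{definition}\label{def:ladder}
For $0<c\le1/2$, let $r$ be the largest integer with $(1-c)^r\ge1/2$. Then $1\le r\le1/c$ and $x_r(c)\le0<x_{r+1}(c)$. Put
\[
\Delta=x_{r+1}(c)-x_r(c),\qquad \tau=-x_r(c)/\Delta\in[0,1).
\]
$\Lad(m,c)$ has $m$ rungs, and the $i$th has length $r+\lceil i\tau\rceil-\lceil(i-1)\tau\rceil$. For $c>1/2$, take $\Lad(m,1-c)$, and in every rung exchange zero with one and up with down.
\end{definition}

For $c\le1/2$ we have $U_i(c)=(\lceil i\tau\rceil-i\tau)\Delta$. Moreover, with $z=1/(1-c)$,
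\begin{equation}\label{eq:Delta}
e^{\Delta}=z+\frac{z-1}{z^r-1}\le z+\frac1r\le3 .
\end{equation}
By symmetry, $\Lad(m,c)$ has the following property for every $c$:
\begin{equation}\label{eq:flat}
|U_i(c)-U_j(c)|\le\log3\ \text{ for all }i,j,\quad\text{and each }U_i-U_{i-1}\text{ is increasing in }\theta .
\end{equation}

\begin{lemma}\label{lem:test}
\textup{(i)} In a ladder with $m$ rungs that satisfies \eqref{eq:flat}, the expected number of visits to each rung is at most $6m$, for every starting rung and every $\theta\in(0,1)$.

\textup{(ii)} Let $n\ge2$, $w\ge1$ and $c\in[1/n,1-1/n]$. There is a deterministic test with $O(nw)$ states that, for every $\theta\in[0,1]$, answers ``above'' or ``below'' after $O(n^2w^2)$ samples in expectation. If $|\theta-c|\ge1/n$, it reports the wrong side of $c$ with probability at most $e^{-w}$.
\end{lemma}

A noisy bisection turns these tests into an estimator.

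\begin{lemma}\label{lem:locate}
For all integers $\ell,w\ge1$ there is a deterministic subroutine with $O(4^\ell w)$ states that, for every $\theta\in[0,1]$, uses $O(4^\ell w^2)$ samples in expectation and returns $Y\in2^{-\ell}\mathbb Z\cap(0,1)$ with $\Pr(|Y-\theta|>2^{-\ell})\le e^{-w}$.
\end{lemma}

We can now describe the machine. Fix $L\ge2$. The machine runs stages $\ell=L,L-1,\ldots,1$, in this order, and in each stage it treats the $d$ coordinates one after another. Consider coordinate $i$, and suppress it from the notation for the estimates. In stage $\ell$, apply Lemma~\ref{lem:locate} with $w=2(L-\ell)+1$ to the bits $\mathbf 1\{X_n=i\}$, and call the result $Y_\ell$. Note that $Y_1=1/2$. Set $Z_L=Y_L$, and for $\ell<L$ set
\begin{equation}\label{eq:Z}
Z_\ell=\text{the point of }Z_{\ell+1}+2^{3-\ell}\mathbb Z\text{ nearest to }Y_\ell ,
\end{equation}
taking the smaller point in a tie. After stage $1$ the machine halts with the estimate $Z_1$.

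\paragraph{Risk.}
Say that stage $\ell$ \emph{succeeds} if $|Y_\ell-\theta_i|\le2^{-\ell}$. In that case $|Z_\ell-\theta_i|\le5\cdot2^{-\ell}$, whatever happened earlier. If stage $\ell-1$ also succeeds, then $|Z_\ell-Y_{\ell-1}|\le7\cdot2^{-\ell}$. This is less than half the spacing $2^{4-\ell}$ used in that stage, so $Z_{\ell-1}=Z_\ell$.

Stage $1$ always succeeds. Hence, if $\ell$ is the smallest index of a failed stage, then $Z_1=Z_{\ell-1}$ and $|Z_1-\theta_i|\le10\cdot2^{-\ell}$. If no stage fails, then $Z_1=Y_L$. Therefore
\begin{equation}
\E(Z_1-\theta_i)^2\le4^{-L}+100\sum_{\ell=2}^L4^{-\ell}e^{-2(L-\ell)}=O(4^{-L}).
\end{equation}

\paragraph{States and samples.}
All the $Z_\ell$ lie in $2^{-L}\mathbb Z$, and \eqref{eq:Z} uses $Z_{\ell+1}$ only modulo $2^{3-\ell}$. So when a subroutine returns $Y_\ell$, the machine keeps only $Z_\ell\bmod 2^{4-\ell}$. This update is part of the transition table and costs no states. The last residue determines $Z_1$, because $|Z_1-1/2|\le2$.

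During stage $\ell$, a state consists of the index of the active coordinate, the state of one subroutine, and $d$ residues with at most $2^{L-\ell+4}$ values each. There are also $O(2^{dL})$ absorbing states. With $j=L-\ell$, the total number of states is
\begin{equation}\label{eq:count}
O\Big(4^L\sum_{j=0}^{L-1}2^{(d-2)j}(j+1)\Big)=
\begin{cases}O(4^L),&d=1,\\ O(4^LL^2),&d=2,\\ O(2^{dL}L),&d\ge3.\end{cases}
\end{equation}
The expected number of samples is $O(\sum_j4^{L-j}(j+1)^2)=O(4^L)$. The largest $L$ for which the machine fits into $S$ states has $4^{-L}=\Theta(\eps_d(S))$. This proves the upper bound.

\subsection{The lower bound}

A machine with risk $\eps$ must distinguish about $\eps^{-d/2}$ parameter values. We show that each value needs about $\log(1/\eps)$ states of its own, namely the states visited most recently before the correct estimate is produced.

For states $u,v$, let $\Gamma(u,v)$ be the set of finite paths that start at $u$, end at $v$, and do not return to $u$. Other states may repeat, and $\Gamma(u,u)$ contains only the trivial path. For a transition matrix $P$, let $P(\gamma)$ be the product of the transition probabilities along $\gamma$. Let $|\gamma|$ be the number of \emph{distinct} states on $\gamma$, and put
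\[
F^P_m(u,v)=\sum_{\gamma\in\Gamma(u,v):\,|\gamma|\le m}P(\gamma).
\]

\begin{lemma}\label{lem:local}
Let $P,P'$ be irreducible transition matrices on the same finite set of at least $m$ states, with stationary distributions $\pi,\pi'$. Suppose that $e^{-\delta}P\le P'\le e^{\delta}P$ entrywise. Then
\begin{align}
\sum_u\pi(u)F^P_m(u,v)&=m\,\pi(v)&&\text{for all }v,\label{eq:rank}\\
\pi'(u)F^P_m(u,v)&\le e^{2\delta m}\,\pi'(v)&&\text{for all }u,v.\label{eq:harnack}
\end{align}
\end{lemma}

Consider a randomized $S$-state machine with worst-case risk at most $\eps$, where $\eps$ is small. Let $\mathcal G$ be a grid of spacing $4\sqrt\eps$ in the cube $[\frac1{4d},\frac1{2d}]^d$, with $|\mathcal G|\ge(16d\sqrt\eps)^{-d}$.

We first make the chain irreducible. At each step, reset the machine to $\init$ with probability $\eta$, and delete the states that cannot be reached from $\init$. The new stationary distribution $\pi_\theta$ is an Abel mean of the original laws of $M_n$, so it tends to their Ces\`aro limit as $\eta\to0$. Fix $\eta$ so small that the risk is at most $2\eps$ on $\mathcal G$.

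Next, round each estimate $\hat\theta(v)$ to a nearest point $g(v)\in\mathcal G$. For $\theta\in\mathcal G$ this at most doubles the error. Together with Markov's inequality, this gives
\begin{equation}\label{eq:round}
\sum_v\pi_\theta(v)\|g(v)-\theta\|^2\le8\eps,\qquad \pi_\theta\{v:g(v)=\theta\}\ge\tfrac12 .
\end{equation}
Put $m=\lfloor\log(1/\eps)/(8d)\rfloor$. By \eqref{eq:round} there are at least $|\mathcal G|\ge m$ states.

The transition matrix has the form $P_\theta=\sum_{x=0}^d\theta_xP^{(x)}$, with stochastic matrices $P^{(x)}$. On the cube, $|\log\theta_x-\log\theta'_x|\le4d\|\theta-\theta'\|$ for all $x$. So Lemma~\ref{lem:local} applies to $P_\theta,P_{\theta'}$ with $\delta=4d\|\theta-\theta'\|$.

For each state $u$, let $h(u)$ be a point $\theta\in\mathcal G$ that maximizes $\pi_\theta(u)$. Write $F_\theta=F_m^{P_\theta}$ and $B=\log(1/\eps)$. Then
\begin{align}
\frac{m|\mathcal G|}{2}\le m\sum_v\pi_{g(v)}(v)
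&=\sum_{u,v}\pi_{g(v)}(u)\,F_{g(v)}(u,v)\label{eq:c1}\\
&\le\sum_{u,v}\pi_{h(u)}(u)\,F_{g(v)}(u,v)\label{eq:c2}\\
&\le\sum_u\sum_v\pi_{h(u)}(v)\,e^{B\|g(v)-h(u)\|}\label{eq:c3}\\
&\le S\big(1+B\sqrt{8\eps}+8\eps e^B\big)\le12S.\label{eq:c4}
\end{align}
Here \eqref{eq:c1} uses \eqref{eq:round} and \eqref{eq:rank}, \eqref{eq:c2} uses the choice of $h(u)$, and \eqref{eq:c3} uses \eqref{eq:harnack}. For \eqref{eq:c4}, apply the inequality $e^{Bt}\le1+Bt+e^Bt^2$, valid for $0\le t\le1$, and then \eqref{eq:round} with $\theta=h(u)$.

We conclude that $S=\Omega(\eps^{-d/2}\log(1/\eps))$. For large $S$ this rules out $\eps=a(\log S/S)^{2/d}$ when the constant $a>0$ is small enough, and Theorem~\ref{thm:dice} follows.\qed

\section{Proof of Theorem~\ref{thm:coin}}

\subsection{The upper bounds}

We place ladders with increasing thresholds in series, so that the estimate is as concentrated around $\theta$ as a Gaussian of variance $1/\kappa$. Fix $\eta>0$, let $\kappa\to\infty$, and put $K=\lceil\kappa^{2/3}\rceil$ and $c_j=(j-\frac12)/K$ for $j\in[K]$. Let $N(c)=[c-\eta,c+\eta]\cap(0,1)$.

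\begin{lemma}\label{lem:hubs}
For each $j\in[K]$ let a ladder be given, and let $W_j(\theta)$ be the sum of the log-odds of all its rungs. Suppose that $W_j$ is increasing, that $|W_j(c_j)|\le\log3$, and that $W_j'\ge\kappa/K$ on $N(c_j)$. Suppose also that the expected exit times are $O(\kappa^2)$, uniformly in $j$, in the starting rung and in $\theta\in(0,1)$. Then the ladders can be joined, using $O(K\log\kappa)$ additional states with deterministic transitions, into a machine with worst-case risk at most $(1+o(1))/\kappa$.
\end{lemma}

\paragraph{Randomized machines.}
For a threshold $c$, let each rung be a single state. On a one it moves up with probability $1-c$, on a zero it moves down with probability $c$, and otherwise it stays. Its log-odds are $\log\frac{\theta(1-c)}{(1-\theta)c}$, which vanish at $c$ and have derivative $1/(\theta(1-\theta))$.

Let $\sigma_\eta(c)=\sup_{\theta\in N(c)}\theta(1-\theta)$, and give ladder $j$ the threshold $c_j$ and $\lceil\sigma_\eta(c_j)\kappa/K\rceil$ rungs. A visit to a rung lasts at most $2K$ steps on average, so Lemma~\ref{lem:test}(i) gives the required exit times. Lemma~\ref{lem:hubs} now yields risk at most $(1+o(1))/\kappa$ with at most
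\begin{equation}\label{eq:states}
\kappa\Big(\int_0^1\sigma_\eta(c)\,dc+o(1)\Big)
\end{equation}
states. Letting $\eta\to0$ gives $\limsup SR_\rand(S)\le\int_0^1c(1-c)\,dc=1/6$.

\paragraph{Deterministic machines.}
For $c\le1/2$, take $r$ and $\tau$ from Definition~\ref{def:ladder}, and define instead
\begin{equation}\label{eq:sigma}
\sigma_\eta(c)=\sigma_\eta(1-c)=\sup_{\theta\in N(c)}\frac{r+\tau}{(1-\tau)x_r'(\theta)+\tau x_{r+1}'(\theta)}\le1 .
\end{equation}
Let ladder $j$ be $\Lad(m,c_j)$ with $m=\lceil\sigma_\eta(c_j)\kappa/(K(r+\tau))\rceil$. It has $\lceil m\tau\rceil$ rungs of length $r+1$, and $x'_{r+1}\ge x'_r$ by \eqref{eq:x}. Hence $W_j'\ge\kappa/K$ on $N(c_j)$. The other hypotheses of Lemma~\ref{lem:hubs} follow from \eqref{eq:flat} and Lemma~\ref{lem:test}(i).

Ladder $j$ has at most $\sigma_\eta(c_j)\kappa/K+r+2$ states, and the terms $r+2$ sum to $O(K\log K)=o(\kappa)$. The function $\sigma_\eta$ is bounded and continuous outside a countable set, so \eqref{eq:states} holds again. Letting $\eta\to0$ and using dominated convergence,
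\begin{equation}\label{eq:twofifths}
\limsup_{S\to\infty}SR(S)\le\int_0^1\sigma_0(c)\,dc<\frac25 .
\end{equation}
The last inequality is verified in the appendix.

\subsection{The lower bounds}

We use two known results. The first is the Markov chain tree theorem \citep{lr}. Consider a finite chain with $k$ closed classes. A \emph{forest} selects one outgoing edge at every state except for $k$ roots, without creating a cycle or a loop. Its weight is the product of the probabilities of its edges. Draw a forest with probability proportional to its weight, and let $V$ be the root reached from $\init$. The theorem states that the law of $V$ is the long-run average law of the chain started at $\init$.

The second is the van Trees inequality \citep{gl}. Let $\lambda$ be a smooth density with compact support in $(0,1)$, and let $I(\theta)$ be the Fisher information of $V$. Then an estimator based on $V$ with worst-case risk $\eps$ satisfies
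\begin{equation}\label{eq:vt}
\frac1\eps\le\int\lambda(\theta)I(\theta)\,d\theta+\int\frac{\lambda'(\theta)^2}{\lambda(\theta)}\,d\theta .
\end{equation}

Fix a machine, possibly randomized. Its transition graph is the same for all $\theta\in(0,1)$. Split each edge into two, labelled by the input bit. Let $T$ be the random labelled forest, and let $A$ be its number of edges labelled one. The weight of $T$ is $\theta^A(1-\theta)^{S-k-A}$ times a factor that does not depend on $\theta$. So $T$ follows an exponential family with statistic $A$ and natural parameter $t=\log\frac\theta{1-\theta}$. Consequently,
\[
\frac{d}{d\theta}\E A=\frac{\Var A}{\theta(1-\theta)},\qquad
I(\theta)=\frac{\Var(\E[A\mid V])}{\theta^2(1-\theta)^2}.
\]
Let $A_{\max}$ and $A_{\min}$ be the extreme possible values of $A$. Integrating the first identity and splitting the variance gives
\begin{equation}\label{eq:budget}
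\int_0^1\theta(1-\theta)I(\theta)\,d\theta+\int_0^1\frac{\E\Var(A\mid V)}{\theta(1-\theta)}\,d\theta=A_{\max}-A_{\min}\le S .
\end{equation}

For $\eta>0$, take $\lambda$ proportional to $\theta(1-\theta)\chi(\theta)^2$, where the smooth cutoff $\chi$ is chosen so that $\lambda\le(6+\eta)\theta(1-\theta)$. The last integral in \eqref{eq:vt} is then a finite constant $J_\eta$, and
\begin{equation}\label{eq:six}
\frac1\eps\le(6+\eta)\int_0^1\theta(1-\theta)I(\theta)\,d\theta+J_\eta\le(6+\eta)S+J_\eta .
\end{equation}
This proves that $\liminf SR_\rand(S)\ge1/6$.

It remains to prove the strict inequality. To attain $1/6$, a machine must make the second term of \eqref{eq:budget} negligible. For a deterministic machine, this forces the forest to have small Shannon entropy.

\begin{lemma}\label{lem:entropy}
Consider deterministic machines with $S\to\infty$, and parameters $\theta=\theta_S\in[1/4,1/2]$. If $A_{\max}-A_{\min}=S-o(S)$ and $\E\Var(A\mid V)=o(S)$, then $H(T)=o(S)$.
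\end{lemma}

Suppose that a sequence of deterministic machines has $S\to\infty$ and $S\eps\to1/6$. Since \eqref{eq:six} holds for every $\eta$, the first term of \eqref{eq:budget} is $S-o(S)$. Hence the second term is $o(S)$, and $A_{\max}-A_{\min}=S-o(S)$. By Lemma~\ref{lem:entropy}, $H(T)=o(S)$ at some $\theta_S\in[1/4,1/2]$.

On the other hand, for a deterministic machine $\Pr(T)$ is proportional to $e^{tA}$. So $H(T)=\log\sum_Te^{tA(T)}-t\,\E A$, and for $\theta\le1/2$,
\[
\frac{d}{d\theta}H(T)=\log\frac{1-\theta}{\theta}\cdot\frac{\Var A}{\theta(1-\theta)}
\ge\log\frac{1-\theta}{\theta}\cdot\theta(1-\theta)I(\theta)\ge0 .
\]
Applying \eqref{eq:vt} with a fixed density supported on $[1/8,1/4]$ gives $\int_{1/8}^{1/4}I(\theta)\,d\theta=\Omega(S)$. Since entropy is nonnegative, it follows that $H(T)=\Omega(S)$ throughout $[1/4,1/2]$. This contradiction completes the proof of Theorem~\ref{thm:coin}.\qed

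\section{Proofs of Technical Claims}\label{sec:tech}

\begin{proof}[Proof of Lemma~\ref{lem:test}]
(i) Suppose that $\theta\ge c$. By \eqref{eq:flat}, $U_j\ge U_i-\log3$ whenever $j\ge i$. By \eqref{eq:ruin}, the probability of moving up from rung $i$ and then exiting without returning to it is
\[
\frac{e^{U_i}}{e^{U_{i-1}}+e^{U_i}}\cdot\frac{e^{-U_i}}{\sum_{j=i}^me^{-U_j}}\ge\frac1{6m}.
\]
This bounds the expected number of visits by $6m$. For $\theta\le c$, use the bottom exit in the same way.

(ii) Let $r\le n$ be the length associated with $c$ in Definition~\ref{def:ladder}, and put $m=\lceil n(w+2)/r\rceil$. Run $\Lad(2m-1,c)$ from rung $m$, and answer ``above'' on a top exit and ``below'' on a bottom exit. There are at most $4mr\le4n(w+3)$ states. A visit to a rung uses at most $r+1$ samples, so part (i) bounds the expected time by $O(m^2r)=O(n^2w^2)$.

If $c+1/n\le\theta<1$, then \eqref{eq:x} and \eqref{eq:flat} give $U_{j+m}-U_j\ge mr/n-\log3\ge w$. The probability of a bottom exit is therefore at most
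\[
\frac{\sum_{j=0}^{m-1}e^{-U_{j+m}}}{\sum_{j=0}^{m-1}e^{-U_j}}\le e^{-w}.
\]
The case $0<\theta\le c-1/n$ is symmetric. For $\theta\in\{0,1\}$ the walk goes straight to the correct exit.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:locate}]
Start with $y=1/2$. At the beginning of step $i=1,\ldots,\ell-1$ we hold a point $y\in2^{-i}\mathbb Z\cap(0,1)$. Put $h=2^{-i-2}$. Run the tests of Lemma~\ref{lem:test} at the thresholds $y+h$ and $y-h$, with $n=1/h$ and reliability parameter $w_i=w+\ell-i+1$. If the first answers ``above'', replace $y$ by $y+2h$. Otherwise, if the second answers ``below'', replace $y$ by $y-2h$. In the remaining case keep $y$. The final $y$ is returned.

Suppose that $|y-\theta|\le4h$ before the step, and that no test whose threshold is at distance at least $h$ from $\theta$ errs. The three cases then imply $\theta>y$, $\theta<y$ and $|\theta-y|<2h$, respectively. In each case the new $y$ is within $2h=2^{-i-1}$ of $\theta$. So the failure probability is at most $2\sum_ie^{-w_i}\le e^{-w}$.

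Step $i$ uses $O(4^iw_i)$ states, including the storage of $y$, and $O(4^iw_i^2)$ samples in expectation. Summing over $i$ gives the claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
Run the chain $P$ in stationarity over all integer times. Decomposing the event $\{M_0=v\}$ according to the path taken since the last visit to $u$ gives
\begin{equation}\label{eq:last}
\pi(v)=\pi(u)\sum_{\gamma\in\Gamma(u,v)}P(\gamma).
\end{equation}
This path has $|\gamma|\le m$ exactly when $u$ is one of the $m$ most recently visited distinct states. There are exactly $m$ such states, which proves \eqref{eq:rank}.

Inequality \eqref{eq:harnack} is trivial for $u=v$, so let $u\ne v$, and put $\rho=e^{-2\delta}$. By \eqref{eq:last} for $P'$, it suffices to show that
\begin{equation}\label{eq:hybrid}
\sum_{\gamma\in\Gamma(u,v)}\rho^{|\gamma|}P(\gamma)\le\sum_{\gamma\in\Gamma(u,v)}P'(\gamma).
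\end{equation}
Declare each state \emph{open} independently with probability $\rho$. The left side of \eqref{eq:hybrid} is the expected total weight of the paths in $\Gamma(u,v)$ that use only open states. We now \emph{switch} the states one at a time. A switched state is always open, and uses its row of $P'$ in place of its row of $P$. Once all states are switched, the expected weight is the right side of \eqref{eq:hybrid}. It remains to show that switching a state $x$ cannot decrease it.

Condition on which of the other states are open. Paths that avoid $x$ are unaffected. Let $\omega(q)$ be the total weight of the open paths through $x$, when $x$ is open and has the row $q$. We need
\begin{equation}\label{eq:switch}
\omega(P'(x,\cdot))\ge\rho\,\omega(P(x,\cdot)).
\end{equation}
If $x=u$, every path uses this row exactly once, and \eqref{eq:switch} is immediate. If $x\ne u$, split each path at its first and last visits to $x$. This gives
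\[
\omega(q)=\frac{\alpha\,\beta(q)}{\sum_yq(y)(1-\xi(y))}.
\]
Here $\alpha$ is the total weight of the initial pieces. The number $\xi(y)\in[0,1]$ is the probability of reaching $x$ from $y$ through open states other than $u$, with $\xi(x)=1$. Neither $\alpha$ nor $\xi$ depends on $q$. The total weight $\beta(q)$ of the final pieces is $1$ if $x=v$, and otherwise is a linear form in $q$ with nonnegative coefficients. The denominator is positive, because all the intermediate matrices have the support of $P$ and are therefore irreducible.

The switch multiplies the numerator by at least $e^{-\delta}$ and the denominator by at most $e^\delta$. This proves \eqref{eq:switch}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hubs}]
\emph{Construction.} Add blocks of states $0,1,\ldots,K$, called hubs. The bottom and top exits of ladder $j$ lead to hubs $j-1$ and $j$. All states of hub $j$ have the estimate $y_j=j/K$. The ladder states have arbitrary estimates in $[0,1]$.

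A hub performs repeated \emph{trials}. A trial at hub $j$ enters the bottom rung of ladder $j+1$ with probability $p_j$, enters the top rung of ladder $j$ with probability $q_j$, and otherwise starts a new trial. Let $b=\lceil4\log_2\kappa\rceil$ and $q_0=p_K=0$. For $j\in[K]$ let $q_j=2^{-b}$, and let $p_{j-1}$ be a multiple of $4^{-b}$ nearest to $2^{-b}e^{-W_j(c_j)}$.

To implement a trial, extract exactly $2b$ fair bits by the method of \citet{vn}: read pairs of samples until the two differ, and take the first. Compare the resulting binary fraction, digit by digit, with $p_j$ and $p_j+q_j$. This takes $O(b)$ states, and for $\theta\in(0,1)$ its expected duration is the same at all hubs.

Three more states handle $\theta\in\{0,1\}$. They report the first input bit until the opposite bit appears, and then pass control to hub $0$. From now on, $\theta\in(0,1)$.

\emph{Time spent at the hubs.} A trial enters a ladder with probability $O(\kappa^{-4})$. So the long-run fraction of time spent in ladders is $O(\kappa^{-2})$, and its contribution to the risk is negligible. The hubs of successive trials form a birth--death chain, and the time spent at hub $j$ is proportional to its stationary probability $\nu_j$. By \eqref{eq:ruin}, the probabilities of crossing ladder $j$ upward and downward have the ratio $e^{W_j(\theta)}$. Hence
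\[
\frac{\nu_j}{\nu_{j-1}}=\frac{p_{j-1}}{q_j}e^{W_j(\theta)}=\big(1+O(\kappa^{-4})\big)e^{W_j(\theta)-W_j(c_j)} .
\]
It follows that $\nu_j=(1+o(1))\mu_j$ uniformly, where $\mu$ is the distribution with $\mu_j/\mu_{j-1}=e^{W_j(\theta)-W_j(c_j)}$.

\emph{Comparison with a Gaussian.} Let $\phi_j=e^{-\kappa(y_j-\theta)^2/2}$ and $J=\{j:0\le y_j-\theta\le\eta\}$. If $j-1,j\in J$, then
\[
\log\frac{\mu_j}{\mu_{j-1}}\le-\frac\kappa K(c_j-\theta)=\log\frac{\phi_j}{\phi_{j-1}} .
\]
Thus $\mu_j/\phi_j$ is nonincreasing on $J$, while $(y_j-\theta)^2$ is increasing there. So the mean of $(y_j-\theta)^2$ under $\mu$ conditioned on $J$ is at most its mean under the weights $\phi_j$ on $J$. The latter only grows if $J$ is extended to all integers $j\ge K\theta$. Since $\sqrt\kappa/K\to0$, a Riemann sum shows that it then equals $(1+o(1))/\kappa$, uniformly in $\theta$.

To the right of $J$ the sequence $\mu_j$ keeps decreasing, so it is at most $e^{-\kappa\eta^2/3}$ there for large $\kappa$. The same arguments apply to the left of $\theta$. Therefore $\sum_j\mu_j(y_j-\theta)^2\le(1+o(1))/\kappa$.
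\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:entropy}]
In the forest $T$, each non-root state $v$ carries a label $x\in\{0,1\}$, and its parent is $f(v,x)$. A \emph{leaf} is a state without children. Call $v$ \emph{parallel} if $f(v,0)=f(v,1)$.

Since $A_{\max}\le S-k$, there are $k=o(S)$ roots. Some forest has $S-o(S)$ labels equal to one, and another has $S-o(S)$ labels equal to zero. A state can never carry the label of a self-loop, so only $o(S)$ states have a self-loop.

\emph{Step 1: there are few leaves.} Ignore directions and loops in the transition graph. Any $n$ states span at most $2n$ edges, so every subgraph has a vertex of degree at most four. Hence the graph has a proper coloring with five colors.

Fix a color class $C$. Let $\Lambda(T)$ be the set of non-root states in $C$ that have no self-loop and are either parallel or leaves other than $\init$. The children of states in $C$ lie outside $C$. Therefore any relabelling of $\Lambda(T)$ gives a forest with the same $\Lambda$ and the same $V$. This partitions the forests into classes, on each of which $V$ is constant and the labels in $\Lambda$ are i.i.d.\ $\Bern(\theta)$. Consequently,
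\[
\theta(1-\theta)\,\E|\Lambda|\le\E\Var(A\mid V)=o(S).
\]
Summing over the five colors shows that there are $o(S)$ parallel states, and that the expected number $\bar n$ of leaves is $o(S)$.

\emph{Step 2: few labels can be flipped.} Call a non-root state \emph{flippable} in $T$ if changing its label alone gives another forest. Fix $D\ge1$. We count the flippable non-parallel states $v$ according to their parent $y$.
\begin{itemize}
\item Suppose that $y$ has at least two children. In any forest, the number of states with a sibling is at most twice the number of leaves. This case contributes at most $2\bar n$ in expectation.
\item Suppose that $v$ is the only child of $y$, and that $y$ has in-degree greater than $D$ in the transition graph. There are at most $2S/D$ such states $y$.
\item Otherwise, flipping $v$ turns $y$ into a leaf of in-degree at most $D$. For each $v$, flipping is injective and changes the probability of the forest by a factor of at most $3$. In the new forest the unused edge of $v$ points to the leaf $y$, and each such leaf accounts for at most $D$ states $v$. This case contributes at most $3D\bar n$ in expectation.
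\end{itemize}
Letting $S\to\infty$ and then $D\to\infty$ shows that the expected number of flippable states is $o(S)$.

\emph{Step 3: the flippable labels determine the forest.} Encode $T$ by a word of length $S$ that marks the roots, records the labels of the flippable states, and is blank elsewhere. Let $T'\ne T$ have the same roots. Among the states whose labels differ, choose $v$ closest to a root in $T'$. The path in $T'$ from the parent of $v$ to the root avoids $v$ and is also a path in $T$. So $v$ is flippable in $T$, and the words of $T$ and $T'$ differ at $v$. The encoding is therefore injective.

The expected fraction $\varphi$ of non-blank letters is $o(1)$. By subadditivity and concavity of entropy, $H(T)\le S(h_b(\varphi)+\varphi\log3)=o(S)$, where $h_b$ is the binary entropy function.
\end{proof}

\appendix

\section{Calculation of the constant in \eqref{eq:twofifths}}

Let $c\le1/2$. By \eqref{eq:x}, for every length $s$,
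\[
(1-c)\,x_s'(c)=s\big(1+e^{-x_s(c)}\big)\ge s\big(2-x_s(c)\big).
\]
Substituting $x_r(c)=-\tau\Delta$ and $x_{r+1}(c)=(1-\tau)\Delta$ into \eqref{eq:sigma} with $\eta=0$ gives
\[
\frac{1-c}{\sigma_0(c)}\ge2-\frac{\tau(1-\tau)}{r+\tau}\,\Delta .
\]
Put $c_*=1-2^{-1/2}$. If $c_*<c\le1/2$, then $r=1$, and the subtracted term is at most $(3-2\sqrt2)\log3<0.19$. If $c\le c_*$, then $r\ge2$, and \eqref{eq:Delta} gives $e^\Delta\le\sqrt2+\frac12<2$. Since $\tau(1-\tau)/(2+\tau)\le1/9$, the subtracted term is then less than $0.08$. Therefore
\[
\int_0^1\sigma_0(c)\,dc\le\frac{2}{1.92}\int_0^{c_*}(1-c)\,dc+\frac{2}{1.81}\int_{c_*}^{1/2}(1-c)\,dc
=\frac1{3.84}+\frac1{7.24}<0.399 .
\]

\end{document}
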